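# Three circles in a strip: a short proof of the Ba–Hu–Sun theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ba, Hu and Sun proved that a packing of circles, horocycles and hypercycles on a triangulated surface is determined by the total geodesic curvatures of its circles, and they found exactly which values occur. We give a short, self-contained proof. In suitable coordinates, three mutually tangent curves become two parallel lines and a circle between them, and increasing the curvature of the circle just slides it along the strip. All the local facts needed can be read from this picture, for the three kinds of curve at once.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed surface with a triangulation $(V,E,F)$, and let $\kappa\colon V\to(0,\infty)$. Delete each vertex with $\kappa_v=1$, and delete a small open disc around each vertex with $\kappa_v<1$. Each corner of a face is now ordinary, ideal, or cut off by a boundary edge. Put
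$$
r(k)=\tfrac12\log\frac{k+1}{|k-1|}\quad(k\ne1),\qquad r(1)=\infty .
$$
Following [1], a *decorated circle packing* determined by $\kappa$ is a complete metric on the resulting surface in which every face is a convex hyperbolic polygon and

* **(C1)** the edge $uv$ has length $r(\kappa_u)+r(\kappa_v)$;
* **(C2)** the angles at the ends of each boundary edge are right angles.

It is decorated by closed curves $C_v$ of geodesic curvature $\kappa_v$. If $\kappa_v\neq1$, then $C_v$ runs through the faces around $v$ at distance $r(\kappa_v)$ from the vertex or boundary edge. If $\kappa_v=1$, it is a horocycle around the cusp. The curves $C_u$ and $C_v$ are tangent at a point of the edge $uv$.

On an edge of finite length this tangency is equivalent to (C1). On an infinite edge it is part of the definition, which is how (C1) is interpreted and used in [1].

Write $L_v=\kappa_v\cdot\operatorname{length}(C_v)$ for the total geodesic curvature of $C_v$. For $I\subset V$, let $F_I$ be the set of faces with a vertex in $I$.

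**Theorem** (Ba–Hu–Sun [1, Theorem 1.1]).

1. *Every $\kappa\colon V\to(0,\infty)$ determines a decorated circle packing, unique up to isometry.*
2. *Let $\hat L\colon V\to(0,\infty)$. A decorated circle packing with $L=\hat L$ exists if and only if*
$$
\sum_{v\in I}\hat L_v<\pi|F_I|\qquad\text{for every nonempty } I\subset V. \tag{$*$}
$$
*Such a packing is unique up to isometry.*

### Previous proofs

Nie [2] introduced total geodesic curvature as the prescribed quantity, for spherical circle patterns.

The proof in [1] constructs three tangent curves in three separate cases. It computes their total curvatures by trigonometry with an auxiliary dual circle, again in three cases, and matches the formulas at $\kappa=1$ by Taylor expansion. Derivative computations then produce a strictly convex potential. A study of degenerations and invariance of domain finish the proof. This variational approach is extended to polygonal faces in [3] and to boundary value problems in [4, 5].

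The most elementary global method in this subject is Perron's, applied to circle packings by Beardon and Stephenson [6] and by Bowers [7]. Li, Hu, Qi and Sun [8] used it to reprove Nie's theorem, together with monotonicity of the area of a spherical bigon. The closest work to this note is that of Hu, Hu, Li and Qi [9], who apply Perron's method to the hyperbolic boundary value problem with polygonal faces. Their argument needs no potential. However, it quotes the existence of the configuration on one face from [3], and its local theory still rests on the dual circle and on case-by-case derivative formulas.

### What is new

The contribution is the proof, and chiefly Section 2. One normal form replaces the seven lemmas of [1, Section 2] and the appendix of [1]. Existence and uniqueness on a face reduce to the equation $x^2=1+ab+bc+ca$. Monotonicity is an inclusion of sets, and one estimate gives every limit we need. There is no dual circle, no trigonometry of triangles, no differentiation with respect to the curvatures, no potential and no invariance of domain.

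Sending a point of tangency to infinity is a classical device of inversive geometry, though to my knowledge it has not been used for this theorem. The global steps are short forms of known arguments: Thurston's comparison argument [10, Chapter 13] for uniqueness, and Perron's method for existence.

No result from the cited papers is assumed. We use only basic facts about the Poincaré model and the Gauss–Bonnet formula.

## 2. Three touching discs

A *disc of curvature $k>0$* is the closed convex region of the hyperbolic plane bounded by a complete curve of constant geodesic curvature $k$. It is a metric disc of radius $r(k)$ if $k>1$, a horodisc if $k=1$, and the $r(k)$-neighbourhood of a half-plane if $k<1$.

Its *centre* is, respectively, a point, an ideal point, or the geodesic bounding the half-plane (the *axis*). Its *radii* are the geodesics that leave its boundary perpendicularly and end at the centre. They have length $r(k)$. Two discs *touch* if they are externally tangent at a point of the hyperbolic plane.

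We work in the image of the Poincaré disc under $z\mapsto1/z$:
$$
\mathbb H=\{|z|>1\}\cup\{\infty\},\qquad ds=\frac{2\,|dz|}{|z|^2-1}.
$$
Every disc is the intersection of $\mathbb H$ with a round disc of the Riemann sphere, which we denote by the same letter. If two discs touch, the round discs have exactly one common point. The hyperbolic curvatures are as follows:
$$
\{\operatorname{Im}z\ge b\}\ \text{ has curvature }\ b,\qquad
\{|z-m|\le R\}\ \text{ has curvature }\ \frac{|m|^2-R^2-1}{2R}. \tag{1}
$$
Indeed, in a metric $|dz|/h$, a boundary curve with Euclidean curvature $k_0$ and Euclidean outer unit normal $n$ has geodesic curvature $hk_0-\partial_nh$. Here this equals $\frac12(|z|^2-1)k_0-z\cdot n$. For the half-plane, $k_0=0$ and $z\cdot n=-b$. For the Euclidean disc, $k_0=1/R$ and $|m|^2=|z|^2-2R\,z\cdot n+R^2$. This proves (1).

Given positive numbers $(k_1,k_2,k_3)=(a,b,c)$, put
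$$
x=\sqrt{1+ab+bc+ca}\;>1 .
$$

**Lemma 1.** *There are pairwise touching discs $D_1,D_2,D_3$ of curvatures $a,b,c$, and they are unique up to isometry. Of the two curvilinear triangles between them on the sphere, exactly one lies in $\mathbb H$.*

```
                       D2 : Im z ≥ b
   ------------------------x+ib------------------------
                         .'    './/////////////////////
        0               (   D1   )/////////  Λ  ///////   → ∞
                         '.    .'//////////////////////
   ------------------------x-ic------------------------
                       D3 : Im z ≤ -c
```

*Proof.* Given such discs, move the contact point of $D_2$ and $D_3$ to $\infty$ by an isometry. They become disjoint Euclidean half-planes. After a rotation about $0$, (1) forces
$$
D_2=\{\operatorname{Im}z\ge b\},\qquad D_3=\{\operatorname{Im}z\le-c\}.
$$
The disc $D_1$ is inscribed in the strip between them. So it has Euclidean radius $R=\frac{b+c}2$ and Euclidean centre $m=\xi+i\frac{b-c}2$. After a reflection in the imaginary axis we may assume $\xi\ge0$. By (1), its curvature is
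$$
\frac{\xi^2-bc-1}{b+c},
$$
which equals $a$ exactly when $\xi=x$. This proves uniqueness.

Conversely, for $\xi=x$ these three round discs have the required curvatures. Their contact points $\infty$, $x+ib$, $x-ic$ lie in $\mathbb H$ because $x>1$. This proves existence.

The triangle to the right of $D_1$ is
$$
\Lambda=\Big\{t+iy:\ -c\le y\le b,\ \ t\ge x+\sqrt{(b-y)(y+c)}\Big\}\cup\{\infty\}. \tag{2}
$$
It lies in $\{|z|\ge x\}\subset\mathbb H$. The point $0\notin\mathbb H$ lies in the strip, and it lies outside $D_1$ because $|m|^2-R^2=1+2Ra>0$. So it belongs to the other triangle. ∎

We call $\Lambda$ the *interstice*. Let $A$ be its area, and let $T_i$ be $k_i$ times the length of its side on $D_i$. By Lemma 1 these are functions of $(k_1,k_2,k_3)$, and we may compute them with any of the three contact points placed at $\infty$.

**Lemma 2.**

* **(a)** *The functions $T_1,T_2,T_3,A$ are positive and continuous, and $T_1+T_2+T_3+A=\pi$.*
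* **(b)** *Increasing $k_i$ strictly decreases $A$, and strictly decreases $T_j$ for $j\ne i$.*
* **(c)** *With $\delta=\log\frac{x+1}{x-1}$, we have $T_i\le k_i\delta$ and $A\le2\pi(\cosh\delta-1)$.*

*Proof.* The side of $\Lambda$ on $D_2$ is the ray $\{t+ib:t\ge x\}$. This gives the formula
$$
T_i=k_i\int_x^\infty\frac{2\,dt}{t^2+k_i^2-1} \tag{3}
$$
for $i=2$. Since $x$ is symmetric in the three curvatures, it holds for every $i$.

(a) The identity is the Gauss–Bonnet formula for $\Lambda$, which has three concave sides and three zero angles. Positivity is clear, and continuity follows from (3) and the identity.

(b) By symmetry take $i=1$. Increasing $a$ with $b$ and $c$ fixed increases $x$. This strictly shrinks the region (2), and also the range of integration in (3) for $T_2$ and $T_3$.

(c) We have $\delta=\int_x^\infty 2\,dt/(t^2-1)$. This bounds the integral in (3). It is also the hyperbolic radius of the disc $\{|z|\ge x\}$ about $\infty$, which contains $\Lambda$ and has area $2\pi(\cosh\delta-1)$. ∎

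## 3. Proof of part 1

**One face.** For a face $uvw$, take touching discs of curvatures $\kappa_u,\kappa_v,\kappa_w$. To each side of their interstice attach the sector swept out by the radii starting on that side. Each sector lies in its own disc, so the four pieces do not overlap. Call their union $P$.

At the contact point of the discs of $u$ and $v$, the two radii are perpendicular to the common tangent. They therefore form one geodesic side of $P$, of length $r(\kappa_u)+r(\kappa_v)$. Radii meet an axis at right angles. At an ordinary centre, the angle $\theta$ of the sector satisfies $\theta\cosh r=T<\pi$, so $\theta<\pi$. Thus $P$ is a convex polygon satisfying (C1) and (C2), decorated by the three sides of the interstice.

Conversely, place the face $uvw$ of any packing determined by $\kappa$ in $\mathbb H$. Its decorating arcs lie on the boundaries of three discs centred at its corners, of curvatures $\kappa_u,\kappa_v,\kappa_w$. These discs touch in pairs on its edges. The face is bounded by the radii from the contact points and by the segments of the axes between their feet. Hence it is the polygon $P$ built from these discs. By Lemma 1, the decorated face is unique up to isometry.

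**Gluing.** If two faces share an edge $uv$, exactly one isometry between their copies of that edge respects the labels $u,v$ and matches the contact points. So the gluing is forced, which proves uniqueness.

With this gluing, the arcs around each vertex $v$ join into a closed curve $C_v$. The metric is complete, because outside a compact set the surface consists of cusps bounded by closed horocycles. This proves existence. ∎

## 4. Proof of part 2

By part 1, it suffices to show that $\kappa\mapsto L(\kappa)$ is a bijection from $(0,\infty)^V$ onto the set of positive vectors satisfying $(*)$.

Write $A_f$ and $T_{v,f}$ for the quantities of Lemma 2 in the face $f$, so that $L_v=\sum_{f\ni v}T_{v,f}$. For nonempty $I\subset V$ put $L_I=\sum_{v\in I}L_v$. By Lemma 2(a),
$$
L_I\;=\;\sum_{f\in F_I}\ \sum_{v\in f\cap I}T_{v,f}
\;=\;\pi|F_I|-\sum_{f\in F_I}\Big(A_f+\sum_{v\in f\setminus I}T_{v,f}\Big). \tag{4}
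$$
Apply Lemma 2(b) to the first expression when $u\notin I$, and to the second when $u\in I$. This gives:

> **(M)** $L_I$ is nonincreasing in $\kappa_u$ for $u\notin I$, and strictly increasing in $\kappa_u$ for $u\in I$.

**Necessity.** Since every $A_f$ is positive, (4) gives $L_I<\pi|F_I|$.

**Uniqueness.** Let $\kappa\ne\kappa'$. Exchanging them if necessary, we may assume that $I=\{v:\kappa'_v>\kappa_v\}$ is nonempty. Pass from $\kappa$ to $\kappa'$ one coordinate at a time. The coordinates in $I$ increase and the others do not, so (M) gives $L_I(\kappa')>L_I(\kappa)$. Hence $L(\kappa')\ne L(\kappa)$.

**Existence.** Let $\hat L>0$ satisfy $(*)$. For the constant function $\kappa\equiv\varepsilon$, every face has $x^2=1+3\varepsilon^2$. Lemma 2(c) then gives
$$
T_{v,f}\le\varepsilon\log\frac{(x+1)^2}{3\varepsilon^2}\longrightarrow0\qquad(\varepsilon\to0).
$$
So we can fix $\varepsilon>0$ for which the closed set
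$$
S=\big\{\kappa\in[\varepsilon,\infty)^V:\ L_v(\kappa)\le\hat L_v\ \text{ for all }v\big\}
$$
is nonempty.

Suppose that $S$ is unbounded. Then it contains a sequence along which the coordinates in some nonempty set $I$ tend to infinity and the others stay bounded. In a face $f$ with a vertex $u\in I$ we have $x^2\ge\varepsilon\kappa_u\to\infty$, so $\delta\to0$. By Lemma 2(c), $A_f\to0$ and $T_{v,f}\to0$ for $v\in f\setminus I$. By (4), $L_I\to\pi|F_I|$. This is impossible, since on $S$
$$
L_I\le\sum_{v\in I}\hat L_v<\pi|F_I|.
$$

Thus $S$ is compact. Choose $\kappa\in S$ maximizing $\sum_v\kappa_v$. If $L_u(\kappa)<\hat L_u$ for some $u$, increase $\kappa_u$ slightly. The inequality at $u$ persists by continuity. No other $L_v$ increases, by (M) with $I=\{v\}$. The new point is therefore in $S$, contradicting maximality. Hence $L(\kappa)=\hat L$. ∎

## 5. Remarks

1. Orientability, which is assumed in [1], was not used. The triangulation also need not be simplicial: read each sum over the vertices of a face as a sum over its corners.

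2. The explicit formulas of [1] can be seen in the picture. The circle through the three contact points is the line $\operatorname{Re}z=x$. It is orthogonal to the three curves and has curvature $x$ by (1), which is the dual circle formula of [1, Lemma 2.3]. Evaluating the integral (3) for $k_i>1$, $k_i=1$ and $k_i<1$ gives the three branches of [1, (2.2)].
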